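# The parametric bootstrap for Wasserstein goodness-of-fit tests works up to dimension four and fails from dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, Mordant and Segers conjectured that the parametric bootstrap gives asymptotically correct size to the Wasserstein goodness-of-fit test on $\mathbb R^d$. For the quadratic distance, we prove the conjecture for smooth models when $d\le4$ and disprove it for every $d\ge5$. It fails already for Gaussian models fitted by maximum likelihood. The same threshold governs the posterior predictive $p$-value. We also prove that for $d\ge5$ the empirical transport cost has variance of order $n^{-1-4/d}$, for a class of laws on $\mathbb R^d$ that includes the Gaussian.

## 1. The problem and the results

Let $\{P_\theta:\theta\in\Theta\subset\mathbb R^k\}$ be a measurable family of absolutely continuous laws on $\mathbb R^d$ with finite second moments. Let $X_1,\dots,X_n$ be i.i.d. from $P=P_{\theta_0}$, with $\theta_0$ interior. Write $P_n$ for the empirical measure, $\hat\theta_n$ for an estimator and $W=W_2$ for the quadratic Wasserstein distance. Put
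$$T_n=W^2(P_n,P_{\hat\theta_n}),\qquad D_n=W^2(P_n,P),\qquad G_n(t\mid\theta)=P_\theta^n(T_n\le t).$$
The bootstrap $p$-value, and the posterior predictive $p$-value for a posterior $\Pi_n$, are
$$p_n=1-G_n(T_n\mid\hat\theta_n),\qquad \mathrm{ppp}_n=1-\int G_n(T_n\mid\theta)\,\Pi_n(d\theta).$$
Hallin, Mordant and Segers [HMS, §4] proposed the test that rejects when $p_n\le\alpha$, for $W_2$ and other $W_p$. They conjectured that its rejection probability under the null tends to $\alpha$.

### Previous work

The univariate case is treated in [HMS, Appendix B]. The obstacle they identify for $d\ge2$ is the lack of a limit law for $T_n$ under contiguous alternatives. The central limit theorem of del Barrio and Loubes [dBL] degenerates under the null.

The strongest null results are recent. Feng and Mordant [FM] found the variance and limit law of $D_n$ for $d=2,3,4$. Feng [F] proved $\operatorname{Var}D_n\asymp n^{-1-4/d}$ and asymptotic normality for $d\ge5$. Both papers concern the uniform law on the flat torus, with no estimated parameter. For the Gaussian law, the Poincaré inequality gives only $\operatorname{Var}D_n=O(n^{-1-2/d})$. To my knowledge the conjecture was open for every $d\ge2$.

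### Assumptions

**(A1)** The model is differentiable in quadratic mean at $\theta_0$, with score $\dot\ell$ and nonsingular information $J$. The estimator is regular and asymptotically linear:
$$\hat h_n:=\sqrt n(\hat\theta_n-\theta_0)=n^{-1/2}\sum_i\psi(X_i)+o_P(1),$$
where $\psi\in L^2(P)$, $P\psi=0$ and $P\psi\dot\ell^\top=I$. It is *efficient* if $\psi=J^{-1}\dot\ell$.

**(A2)** $P$ has a finite fourth moment, and its density $\rho$ is positive and $C^1$ on some open ball $B$. There are $f_1,\dots,f_k\in C^2(\mathbb R^d)$ with bounded Hessians such that, with $f_t=\sum_j t_jf_j$,
$$W\big(P_{\theta_0+t},(\mathrm{id}+\nabla f_t)_\#P\big)=O(|t|^2).$$

**(A3)** $D_n=o_P(n^{-1/2})$ if $d\le3$, and $D_n=O_P(n^{-1/2})$ if $d=4$.

The display in (A2) holds for coordinatewise location–scale families and elliptical location–scatter families, since their members are related by affine maps with symmetric matrices.

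It also holds for every smooth family of positive densities on a compact domain diffeomorphic to a closed ball. Indeed, solve the Neumann problems $-\operatorname{div}(\rho_\theta\nabla f_{\theta,j})=\partial_{\theta_j}\rho_\theta$ and follow the resulting flow from $\theta_0$ to $\theta_0+t$.

Ledoux and Zhu [LZ] proved that for the standard Gaussian law,
$$\mathbb E\,W_p^p(P_n,P)\le Cn^{-p/d}\qquad(d\ge3,\ 1\le p<d).\tag{1}$$
This bound passes to Lipschitz images. So (A3) holds for every Lipschitz image of a Gaussian law; for $d\le2$, project from dimension three. These images include strongly log-concave laws [Ca] and the compactly supported examples above [DM].

### Results

**Theorem 1.** *Let $d\le4$ and assume (A1)–(A3). Then*
$$\sup_t|G_n(t\mid\hat\theta_n)-G_n(t\mid\theta_0)|\to0\quad\text{in probability},\tag{2}$$
*and $\mathbb P(p_n\le\alpha)\to\alpha$ for all $\alpha\in(0,1)$. If the posterior contracts at rate $n^{-1/2}$, then $\mathrm{ppp}_n$ is also asymptotically uniform.*

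Let $\mathcal C(\Lambda)$ be the class of laws $e^{-V}dx$, with $V$ smooth and $\|\nabla^2V\|\le\Lambda$, that are $\Lambda$-Lipschitz images of the standard Gaussian law on $\mathbb R^d$.

**Theorem 2.** *Let $d\ge5$ and $P\in\mathcal C(\Lambda)$, and let $S$ be the optimal map from $P$ to $P_n$. With positive constants depending only on $d$ and $\Lambda$,*
$$cn^{-1-4/d}\le\operatorname{Var}D_n\le Cn^{-1-4/d},\qquad \mathbb E\int|Sx-x|^{13/3}\,dP\le Cn^{-13/(3d)}.$$

**Theorem 3.** *Let $d\ge5$. Assume (A1), (A2), and $P_\theta\in\mathcal C(\Lambda)$ for $\theta$ near $\theta_0$. Suppose the model has a scale direction, meaning that $\nabla^2f_{h_0}\equiv I$ for some $h_0$.*

*(a) Statement (2) fails along every subsequence.*

*(b) If $\hat\theta_n$ is efficient, no subsequence of $p_n$ is asymptotically uniform, and there are arbitrarily small $\alpha>0$ with $\liminf_n\mathbb P(p_n\le\alpha)<\alpha$. The same holds for $\mathrm{ppp}_n$ if $\|\Pi_n-N(\hat\theta_n,J^{-1}/n)\|_{TV}\to0$ in probability.*

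Theorem 3 covers the full Gaussian model with the maximum likelihood estimator. It needs no group structure: any smooth curve $N(\mu(\theta),\Sigma(\theta))$ with $\Sigma'(\theta_0)=\Sigma(\theta_0)$ qualifies. Failure also occurs at any prescribed conventional level, such as 5%.

**Theorem 4.** *Let $d\ge5$ and $\alpha\in(0,1)\setminus\{1/2\}$. Fit the model $\{N(\theta\mu,\theta^2I):\theta>0\}$, with $\mu$ known, by maximum likelihood. For all sufficiently large $|\mu|$, and for all but countably many values of $|\mu|$, the size of the level-$\alpha$ bootstrap test does not converge to $\alpha$.*

We do not treat $W_p$ for $p\ne2$, and we do not identify a limit law for $T_n$. The exact residual-based tests for group families in [HMS, §3] use a different statistic and are unaffected.

### Method

Shen and Tokdar [ST] show that a posterior predictive $p$-value is calibrated if the statistic has the same continuous limit law under all $n^{-1/2}$-perturbations of the parameter. They check this for Kolmogorov–Smirnov statistics with Le Cam's third lemma. Related criteria appear in [B, RVV].

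We use their idea without knowing a limit law. We realise the perturbations by moving the sample points, and use the third lemma to turn invariance into independence. This changes $T_n$ by about $n^{-1/2}D_n$. For $d\le4$ the change is negligible compared with the fluctuations of $T_n$. For $d\ge5$, Theorem 2 shows that it is not. The resulting miscalibration is of the type found in [RVV] for asymptotically normal statistics.

## 2. Tools

Write $\varepsilon=n^{-1/2}$ and $\nu_nf=\sqrt n(P_n-P)f$. A prime denotes the same statistic computed from a second sample $X'$, with $P$ and $\theta_0$ unchanged.

### 2.1 Invariance and independence

Say that laws $Q_n$ *have score $g$* if $\sqrt n(\sqrt{dQ_n}-\sqrt{dP})\to\frac12g\sqrt{dP}$ in $L^2$. Then $Q_n^n$ is contiguous to $P^n$, with log-likelihood ratio $\nu_ng-\frac12Pg^2+o_P(1)$ [vdV, Chapters 6, 7 and 25].

**Lemma 5.** *(a) Let $(X_i,X_i')$ be i.i.d. pairs with marginals $P$ and $Q_n$, where $Q_n$ has score $g$ and $X_1'-X_1\to0$ in probability. Then $\nu_n'f=\nu_nf+Pfg+o_P(1)$ for every $f\in L^2(P)$.*

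*(b) Let $Z_n=\nu_ng$ for a vector $g$ of scores. Let $R_n$ be statistics with values in a Polish space, with $(R_n,Z_n)\rightsquigarrow(R,Z)$ under $P$. Suppose that for every $h$, $R_n\rightsquigarrow R$ also under some sequence with score $h\cdot g$. Then $R$ and $Z$ are independent.*

*Proof.* (a) For bounded continuous $f$, the difference $\nu_n'f-\nu_nf$ has mean tending to $Pfg$ and variance at most $\mathbb E(f(X_1')-f(X_1))^2\to0$. Approximate a general $f$ by such a function in $L^2(P)$, with error $w$. The limits of $\nu_nw$ and, by the third lemma, of $\nu_n'w$ are $N(0,\operatorname{Var}_Pw)$ and $N(Pwg,\operatorname{Var}_Pw)$. Both concentrate at zero as $w\to0$.

(b) For bounded continuous $\phi$, the third lemma gives $\mathbb E[\phi(R)e^{h\cdot Z}]=\mathbb E\phi(R)\,\mathbb Ee^{h\cdot Z}$ for all $h$. Apply uniqueness of Laplace transforms. ∎

### 2.2 Moving the parameter

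Assume (A1) and (A2), and define
$$D_n(s,t)=W^2\big((\mathrm{id}+\varepsilon\nabla f_s)_\#P_n,\ (\mathrm{id}+\varepsilon\nabla f_t)_\#P\big).$$
Let $h_n\to h$ and $\theta_n=\theta_0+\varepsilon h_n$. By (A2), there are i.i.d. pairs $(X_i,X_i')$ with $X_i'\sim P_{\theta_n}$ and
$$\|X_i'-X_i-\varepsilon\nabla f_{h_n}(X_i)\|_{L^2}=O(1/n).$$
Contiguity and Lemma 5(a) give $\hat h_n'=\hat h_n+h+o_P(1)$. All the distances below are $o_P(1)$, so the triangle inequality gives, up to errors $o_P(1/n)$,
$$T_n=D_n(0,\hat h_n),\qquad T_n'=D_n(h_n,\hat h_n'),\qquad W^2(P_n',P_{\theta_n})=D_n(h_n,h_n).\tag{3}$$

For a coupling $\pi$ of $P$ (variable $x$) and $P_n$ (variable $y$), put $c(\pi)=\int|y-x|^2d\pi$. For bounded $s,t$ and large $n$, both maps in the definition of $D_n(s,t)$ are bijections. Expanding the square gives
$$D_n(s,t)=\min_\pi\Big\{c(\pi)+2\varepsilon\!\int\!\Psi_{s,t}\,d\pi+2\varepsilon^2\nu_nf_{s-t}+\varepsilon^2\!\int\!|\nabla f_s(y)-\nabla f_t(x)|^2d\pi\Big\},\tag{4}$$
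where
$$\Psi_{s,t}(x,y)=(y-x)\cdot(\nabla f_s(y)-\nabla f_t(x))-f_{s-t}(y)+f_{s-t}(x).$$
This function is linear in $(s,t)$ and vanishes on the diagonal. Its $y$-gradient is $\nabla^2f_s(y)(y-x)+\nabla f_t(y)-\nabla f_t(x)$. Hence
$$|\nabla_y\Psi_{s,t}|\le C|y-x|,\qquad|\Psi_{s,t}|\le C|y-x|^2.\tag{5}$$
The last integral in (4) is $P|\nabla f_{s-t}|^2+O(\sqrt{c(\pi)}+c(\pi))$, and $\varepsilon^2\sqrt c\le\varepsilon c+\varepsilon^3$. So, uniformly for bounded $s,t$,
$$nD_n(s,t)=nD_n+2\nu_nf_{s-t}+P|\nabla f_{s-t}|^2+O(\sqrt nD_n+\varepsilon).\tag{6}$$

### 2.3 Nearly optimal couplings

Part (b) below uses the integrability of second derivatives of convex functions, in the spirit of [CDM].

**Lemma 6.** *Let $\rho$ be positive and continuous on an open ball $B$, and let $K\subset B$ be compact. Let $\mu_n$ be finitely supported with $W(\mu_n,P)\to0$. Let $S=\nabla\varphi$ be the optimal map from $P$ to $\mu_n$, with $\varphi$ convex and finite.*

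*(a) $\operatorname{ess\,sup}\{|Sx-x|:x\in K\text{ or }Sx\in K\}\to0$.*

*(b) For large $n$, every coupling $\pi$ of $P$ and $\mu_n$ with excess $\Delta=c(\pi)-W^2(\mu_n,P)\le1$ satisfies*
$$\int_{\{x\in K\}}|y-Sx|\,d\pi\le C_K\sqrt\Delta.$$

*Proof.* (a) Fix a small $\gamma>0$. For $z$ within $\gamma$ of $K$, the mass $P(B(z,\gamma/8))$ is bounded below. As the cost tends to zero, for large $n$ each such $z$ admits $x'$ with $|x'-z|,|Sx'-z|\le\gamma/4$.

Suppose $x\in K$ and $|Sx-x|\ge2\gamma$. Take $z$ on the segment $[x,Sx]$ at distance $\gamma$ from $x$. Then $(x-x')\cdot(Sx-Sx')<0$, contradicting monotonicity. The case $Sx\in K$ is symmetric.

(b) The gap $\Gamma(x,y)=\varphi(x)+\varphi^*(y)-x\cdot y$ is nonnegative and has $\pi$-integral $\Delta/2$. For a unit vector $e$ and $s>0$, we have $\varphi^*(y)\ge y\cdot(x\pm se)-\varphi(x\pm se)$. Together with convexity, this gives
$$s\,|e\cdot(y-Sx)|\le\Gamma(x,y)+[\varphi(x+se)+\varphi(x-se)-2\varphi(x)].$$
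The bracket is nonnegative. Choose $\chi\in C_c^\infty(B)$ with $\chi\ge\rho1_K$. Integrate the bracket against $\chi\,dx$ and move the second difference onto $\chi$. By (a), $\varphi$ has bounded oscillation on compact subsets of $B$, so the result is at most $Cs^2$ for small $s$. Thus
$$\int_{\{x\in K\}}|e\cdot(y-Sx)|\,d\pi\le\Delta/(2s)+Cs.$$
Optimise in $s$ and sum over the coordinate directions. ∎

## 3. Proof of Theorem 1

By (3) and (6),
$$n(T_n'-T_n)=O_P(\sqrt nD_n)+o_P(1)=\begin{cases}o_P(1),&d\le3,\\ O_P(1),&d=4.\end{cases}\tag{7}$$
Write $\mathcal Q(Y,M)=\sup_t\mathbb P(|Y-t|\le M)$. We will prove
$$\lim_{M\downarrow0}\limsup_n\mathcal Q(nT_n,M)=0\quad(d\le3),\qquad \lim_n\mathcal Q(nT_n,M)=0\ \text{ for all }M\quad(d=4).\tag{8}$$

This suffices. Indeed,
$$\sup_t|G_n(t\mid\theta_n)-G_n(t\mid\theta_0)|\le\mathbb P(n|T_n'-T_n|>M)+\mathcal Q(nT_n,M).$$
By (7) and (8), the left side tends to zero whenever $h_n$ converges, hence uniformly over bounded $h_n$. This proves (2). It also shows that $p_n$ and $\mathrm{ppp}_n$ equal $1-G_n(T_n\mid\theta_0)+o_P(1)$. That variable is asymptotically uniform, because the largest atom of $T_n$ tends to zero by (8).

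To prove (8) we perturb the sample in further directions, as in Chatterjee's approach to fluctuation lower bounds [Ch].

### Step 1. A quadratic expansion

Let $S$ be the optimal map from $P$ to $P_n$. For $g\in C_c^\infty(B)$ set
$$L_n(g)=\sqrt n\int(Sx-x)\cdot\nabla g(Sx)\,dP(x).$$
Taylor's formula gives $L_n(g)=\nu_ng+O(\sqrt nD_n)=O_P(1)$.

Fix $w\in C_c^\infty(B)$. Put $\Phi=\mathrm{id}+\varepsilon\nabla w$ and now let $X_i'=\Phi(X_i)$. We claim that
$$nD_n'=nD_n+2L_n(w)+P|\nabla w|^2+o_P(1),\qquad L_n'(g)=L_n(g)+P(\nabla w\cdot\nabla g)+o_P(1).\tag{9}$$

The map $\tilde S=\Phi^{-1}\circ S'$ transports $P$ to $P_n$, with some excess $\Delta=o_P(1)$. Define
$$\Upsilon(g)=\int\big[(\tilde Sx-x)\cdot\nabla g(\tilde Sx)-(Sx-x)\cdot\nabla g(Sx)\big]\,dP.$$
Since $S$ and $\tilde S$ have the same image measure, $\Upsilon(g)$ is unchanged if we replace $(y-x)\cdot\nabla g(y)$ by $(y-x)\cdot\nabla g(y)-g(y)$ in both terms. The latter function has $y$-gradient $\nabla^2g(y)(y-x)$.

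The integrand vanishes unless $Sx$ or $\tilde Sx$ lies in $\operatorname{supp}g$. Apply Lemma 6(a) to $S$ and $S'$. With probability tending to one, all such $x$ lie in a fixed compact $K\subset B$, and both displacements on $K$ are at most some $\delta_n=o_P(1)$. Lemma 6(b) then gives
$$|\Upsilon(g)|\le C\delta_n\int_K|\tilde S-S|\,dP\le C\delta_n\sqrt\Delta.$$
Expanding the cost of $S'=\Phi\circ\tilde S$ yields
$$D_n'=D_n+\Delta+2\varepsilon\Upsilon(w)+2\varepsilon^2L_n(w)+\varepsilon^2P_n|\nabla w|^2.$$
Comparison with the competitor $\Phi\circ S$ shows that $\Delta+2\varepsilon\Upsilon(w)\le0$. Hence $\sqrt\Delta=o_P(\varepsilon)$, and $\Upsilon(g)=o_P(\varepsilon)$ for each $g$. This proves the first part of (9). The second follows from
$$L_n'(g)=L_n(g)+\sqrt n\,\Upsilon(g)+P_n(\nabla w\cdot\nabla g)+O\Big(\varepsilon+\int|\tilde Sx-x|\,dP\Big).$$

### Step 2. An independent quadratic component

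Let $\mathcal Lg=-\operatorname{div}(\rho\nabla g)/\rho$. By change of variables, $\Phi_\#P$ has score $\mathcal Lw$. Since $P(g\,\mathcal Lg)=P|\nabla g|^2$, the operator $\mathcal L$ is injective on $C_c^\infty(B)$. Consider $g_1,\dots,g_N\in C_c^\infty(B)$ with
$$P(\mathcal Lg_i\,\mathcal Lg_j)=\delta_{ij},\qquad P(\nabla g_i\cdot\nabla g_j)=a_j\delta_{ij},\qquad a_1\ge\dots\ge a_N>0.$$

For $d\le3$, take $N=1$ and choose $\mathcal Lg_1$ orthogonal to the $f_j$ and to the components of $\psi$. These are finitely many linear constraints. Put
$$F_n=nD_n-2\nu_nf_t+P|\nabla f_t|^2\quad\text{evaluated at }t=\nu_n\psi.$$
By (3) and (6), $nT_n=F_n+o_P(1)$.

For $d=4$, put $F_n=nD_n$, so that $nT_n=F_n+O_P(1)$.

Given arbitrary real numbers $t_n$, define
$$Z_{nj}=\nu_n\mathcal Lg_j,\qquad U_{nj}=\frac{L_n(g_j)}{a_j}-Z_{nj},\qquad R_n=F_n-t_n-\sum_j\frac{L_n(g_j)^2}{a_j}.$$
Then $F_n-t_n=R_n+\sum_ja_j(Z_{nj}+U_{nj})^2$. By (9) and Lemma 5(a), the perturbation with $w=\sum_jh_jg_j$ changes $(R_n,U_n)$ by $o_P(1)$, for every $h\in\mathbb R^N$.

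Regard $R_n$ as taking values in the compact space $[-\infty,\infty]$, so that $(R_n,U_n,Z_n)$ is tight. By Lemma 5(b), in every subsequential limit the standard normal vector $Z$ is independent of $(R,U)$. Conditioning on $(R,U)$ and using the portmanteau theorem, we obtain
$$\limsup_n\mathcal Q(F_n,M)\le\sup_{u\in\mathbb R^N}\mathcal Q\Big(\sum_ja_j(Z_j+u_j)^2,M\Big).\tag{10}$$

### Step 3. Anti-concentration

The set $\{z:|a(z+u)^2-t|\le M\}$ has length at most $2\sqrt{2M/a}$. Hence $\mathcal Q(a(Z_1+u)^2,M)\le2\sqrt{M/a}$. This proves (8) for $d\le3$.

For $d=4$ we use the Kolmogorov–Rogozin inequality [P, Chapter 2]: for independent $Y_j$ and $0<\lambda_j\le M$,
$$\mathcal Q\Big(\sum_jY_j,M\Big)\le CM\Big(\sum_j\lambda_j^2\,[1-\mathcal Q(Y_j,\lambda_j)]\Big)^{-1/2}.$$
With $\lambda_j=\min(a_j/16,M)$, it bounds (10) by $CM(\sum_j\lambda_j^2)^{-1/2}$.

Let $E_m$ be spanned by $m^4$ translates of a fixed bump function rescaled to width $c/m$, with disjoint supports in a fixed compact subset of $B$. On $E_m$ we have $P(\mathcal Lg)^2\le Cm^2P|\nabla g|^2$.

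Choose the $g_j$ by simultaneously diagonalising these two quadratic forms on $E_1+\dots+E_{m_0}$. The min–max principle gives $a_{m^4}\ge cm^{-2}$ for $m\le m_0$. Therefore
$$\sum_j\lambda_j^2\ge c_M\sum_{m\le m_0}m^3m^{-4}\ge c_M\log m_0.$$
Letting $m_0\to\infty$ shows that $\mathcal Q(F_n,M)\to0$ for every $M$. Since $nT_n-F_n$ is tight, (8) follows. ∎

## 4. Proof of Theorem 2

Constants depend only on $d$ and $\Lambda$. For the upper bounds we may take $n$ large. Translate $P$ so that the Lipschitz map fixes the origin. Then $P$ satisfies (1) and a Poincaré inequality, and has sub-Gaussian tails. In particular $\int\rho^\beta dx\le C_\beta$ for $0<\beta\le1$.

On half of the unit ball around any $x$ we have $V\le V(x)+\Lambda/2$, so $\rho\le C$. The Hessian bound also gives $|\nabla V|^2\le2\Lambda(V-\inf V)$.

Put $\omega=n^{-2/d}$ and $e_n=\mathbb ED_n$. Any $n$ balls of radius $cn^{-1/d}$ have total mass at most $1/2$. Together with (1), this gives $e_n\asymp\omega$.

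Write $S=\mathrm{id}+\nabla u$, where $u+|x|^2/2$ is a maximum of finitely many affine functions and $Pu=0$. Let $a(x)=|Sx-x|^2/2$. The dual potential $v$, defined on the sample points, satisfies
$$v(y)\le u(x)+\tfrac12|x-y|^2,\qquad v(Sx)=u(x)+a(x).\tag{11}$$
For random functions write $\|\cdot\|_p=(\mathbb E\int|\cdot|^p\,dP)^{1/p}$. Set
$$q=13/6,\qquad A=\|a\|_q,\qquad U=\|u\|_2.$$
We prove $A+U\le C\omega$ by bounding each quantity in terms of the other.

### Step 1. The potential controls the displacement

Let $F(t)=t|t|^{q-1}$, let $\pi$ be any coupling of $P$ and $P_n$, and put $b=|x-y|^2/2$. Since $F$ is increasing, (11) gives
$$\int F(u+a)\,dP=\int F(v)\,dP_n\le\int F(u(x)+b)\,d\pi.$$
Subtract $\int F(u)\,dP$ and use
$$F(u+a)-F(u)\ge2^{1-q}a^q,\qquad F(u+b)-F(u)\le C(|u|^{q-1}b+b^q).$$
Take $\pi$ optimal for $W_{24/5}$, noting that $24/5<d$. Hölder's inequality with exponents $12/7$ and $12/5$, and (1), give
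$$A^q\le C(U^{q-1}\omega+\omega^q).\tag{12}$$
The Poincaré inequality gives $U\le C\sqrt\omega$. So we have the preliminary bound $A\le C\sqrt\omega$.

### Step 2. The displacement controls the potential

We show that
$$U\le C(A+\omega).\tag{13}$$
We use the Poisson linearisation of [AST] and pointwise Sobolev estimates of the type in [BH].

**Test functions.** Let $\mathcal F$ be the set of smooth $f$ with $P(f^2+|\nabla f|^2+|\nabla^2f|^2)\le1$. The operator $\mathcal Lf=-\operatorname{div}(\rho\nabla f)/\rho$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$ [BGL, §3.2]. Hence $\mathcal LC_c^\infty$ is dense among the centred functions in $L^2(P)$. For $f\in C_c^\infty$, Bochner's identity reads
$$P(\mathcal Lf)^2=P|\nabla^2f|^2+P\,\nabla^2V[\nabla f,\nabla f].$$
With the Poincaré inequality, it shows that $P(\mathcal Lf)^2\le1$ implies $f-Pf\in C\mathcal F$. Integrating by parts,
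$$\|u\|_{L^2(P)}\le C\sup_{f\in\mathcal F}\int\nabla f\cdot\nabla u\,dP.\tag{14}$$

**Local scales.** Put
$$r(x)=(n\rho(x))^{-1/d},\qquad\eta=(\log n)^{-1/2},\qquad\Omega=\{r\le\eta\}.$$
On $\Omega$ we have $V\le\log n$, so $|\nabla V|\le C/\eta$. Thus $\rho$ and $r$ vary by bounded factors on balls of radius $O(\eta)$ centred in $\Omega$. Splitting at $|x|=C\sqrt{\log n}$ gives
$$P(\Omega^c)\le(\log n)^C/n,\qquad\operatorname{vol}(\Omega)\le(\log n)^C.\tag{15}$$
Also $\|r^2\|_q\le C\omega$, because $2q<d$.

Fix $f\in\mathcal F$. Writing $\operatorname{av}$ for a Lebesgue average, define
$$\bar f(y)=1_\Omega(y)\operatorname{av}_{B(y,r(y))}f,$$
$$H(y)=\sup_{0<s\le2\eta}\operatorname{av}_{B(y,s)}|\nabla^2f|,\qquad H_*(y)=\sup_{r(y)\le s\le\eta}\operatorname{av}_{B(y,s)}|\nabla^2f|,$$
with $H_*=0$ off $\Omega$. Let $\Omega^+$ be the $\eta$-neighbourhood of $\Omega$. The Hardy–Littlewood theorem, applied on a grid of cubes of side $\eta$, gives
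$$\int_{\Omega^+}(H^2+\bar f^2)\,dP\le C.\tag{16}$$

**Two pointwise bounds.** For $x,y\in\Omega$ with $|x-y|\le\eta$, we claim that
$$\rho(y)\bar f(y)^2\le C\big(r(y)^{4-d}+\eta^{-d}\big),\tag{17}$$
$$|\bar f(y)-\bar f(x)-\nabla f(x)\cdot(y-x)|\le C\big(|x-y|^2+r(x)^2\big)\big(H(x)+H_*(y)\big).\tag{18}$$

For a ball $O$ of radius $s$, let $f_O$ be the affine function with the same average and average gradient as $f$ on $O$. If $O'\subset O$ is a ball of radius at least $s/2$, two applications of the $L^1$ Poincaré inequality give
$$\sup_O|f_O-f_{O'}|+s|\nabla f_O-\nabla f_{O'}|\le Cs^2\operatorname{av}_O|\nabla^2f|.\tag{19}$$

For (17), sum (19) along balls centred at $y$, with radii doubling from $r(y)$ until they reach $\eta$. The term at radius $s$ is at most $Cs^{2-d/2}\rho(y)^{-1/2}$. The smallest radius dominates because $d>4$. Finally, $|\operatorname{av}_{B(y,\eta)}f|\le C\eta^{-d/2}\rho(y)^{-1/2}$.

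For (18), let $s=\max(|x-y|,r(x),r(y))$ and $O=B(x,2s)\supset B(y,s)$. Summing (19) along balls centred at $y$ gives
$$|\bar f(y)-f_O(y)|\le Cs^2(H_*(y)+H(x)).$$
Summing along balls centred at $x$ gives
$$|\bar f(x)-f_O(x)|+s|\nabla f(x)-\nabla f_O|\le Cs^2H(x).$$
Since $f_O$ is affine and $r(y)\le Cr(x)$, (18) follows.

**The sampling term.** Let $\Xi=\sup_{f\in\mathcal F}|(P_n-P)\bar f|$. This is the norm of an average of centred i.i.d. vectors in a Hilbert space. By (17), (15) and $r^{-d}=n\rho$,
$$\mathbb E\,\Xi^2\le\frac Cn\int_\Omega(r^{4-d}+\eta^{-d})\,dy\le C\int r^4dP+\frac{(\log n)^C}n\le C\omega^2.\tag{20}$$

**Overlaps.** For $X_i\in\Omega$, let $B_i=B(X_i,r(X_i))$, and let $N_i$ count the balls $B_j$ that meet $B_i$, including $B_i$ itself. For $X_i\notin\Omega$, put $N_i=1$. Set $N(x)=N_i$ when $Sx=X_i$.

A ball meeting $B_i$ has its centre in $B(X_i,Cr(X_i))$, a set of mass at most $C/n$. So $N_i-1$ is dominated by a binomial variable with bounded mean, and $\|N\|_p\le C_p$ for every finite $p$.

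We have $\sum_i1_{B_i}/N_i\le1$. On $B_i$ we also have $H_*(X_i)\le2^dH$ and $1/(n\operatorname{vol}B_i)\le C\rho$. Consequently
$$\int\frac{H_*(Sx)^2+\bar f(Sx)^2}{N(x)}\,dP\le\frac Cn\sum_{X_i\in\Omega}\frac{\operatorname{av}_{B_i}(H^2+f^2)}{N_i}\le C\int_{\Omega^+}(H^2+f^2)\,dP\le C.\tag{21}$$

**Proof of (13).** Start from the identity
$$\int\nabla f\cdot\nabla u\,dP=(P_n-P)\bar f-\int\big[\bar f(Sx)-\bar f(x)-\nabla f(x)\cdot(Sx-x)\big]\,dP.$$
Let $G=\{x\in\Omega:Sx\in\Omega,\ |Sx-x|\le\eta\}$. On $G$, bound the bracket by (18). Off $G$, bound it by $|\bar f(Sx)|+|\bar f(x)|+|\nabla f(x)|(1+a)$. Cauchy–Schwarz with (14), (16) and (21) gives
$$\|u\|_{L^2(P)}\le C\,\Xi+C\big\|(a+r^2+1_{G^c})\sqrt N\big\|_{L^2(P)}.$$
Take second moments and apply Hölder's inequality with $q'=21/10\in(2,q)$. By (20),
$$U\le C\big(\omega+A+\|1_{G^c}\|_{q'}\big).$$
By (15) and Markov's inequality,
$$\|1_{G^c}\|_{q'}\le(\log n)^C\big(n^{-1/q'}+A^{q/q'}\big)\le C(\omega+A).$$
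The last step uses $1/q'>2/d$, $q>q'$ and $A\le Cn^{-1/d}$. This proves (13).

Substituting (13) into (12) gives $A^q\le C(A+\omega)^{q-1}\omega$. Hence
$$A+U\le C\omega,\tag{22}$$
which includes the displacement bound of the theorem.

### Step 3. The variance

As in [dBL], we combine duality with the Efron–Stein inequality. Replace $X_1$ by an independent copy $X^*$. Let $D_n^*$ be the new cost and $O^*$ the new transport cell of $X^*$. Introduce
$$Y=S(X^*),\qquad\tilde P=P_n+(\delta_Y-\delta_{X_1})/n.$$
By (11),
$$D_n-W^2(\tilde P,P)\le\tfrac2n\big(v(X_1)-v(Y)\big).$$
Sending $O^*$ to $Y$ instead of $X^*$ gives
$$W^2(\tilde P,P)-D_n^*\le\tfrac2n|Y-X^*|^2+2\int_{O^*}|x-X^*|^2dP.$$
By exchangeability and independence,
$$\mathbb Ev(X_1)^2=\mathbb Ev(Y)^2=\|u+a\|_2^2,\qquad\mathbb E|Y-X^*|^4=4\|a\|_2^2.$$
Jensen's inequality and exchangeability give $\mathbb E(n\int_{O^*}|x-X^*|^2dP)^2\le4\|a\|_2^2$. Therefore, by (22),
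$$\operatorname{Var}D_n\le n\,\mathbb E(D_n-D_n^*)_+^2\le C\omega^2/n.$$

For the lower bound, multiply the sample by $\sigma>0$ and keep $P$ fixed. Dilation preserves optimal couplings, so the expected cost becomes $\sigma e_n+(\sigma-1)^2P|x|^2$. Its derivative at $\sigma=1$ is $e_n$. The scale family has Fisher information $\operatorname{Var}_P(x\cdot\nabla V)\le C$ there. The Cramér–Rao inequality gives $\operatorname{Var}D_n\ge ce_n^2/n$. ∎

## 5. Proof of Theorem 3

Put
$$Y_n^0=\sqrt n(D_n/e_n-1),\qquad Y_n=\sqrt n(T_n/e_n-1),\qquad Z_n=\nu_n\dot\ell,$$
$$\beta_n(s,t)=\frac2{e_n}\int\Psi_{s,t}(x,Sx)\,dP.$$
Theorem 2 shows that $Y_n^0$ is tight. By (5), $\beta_n$ is a tight random linear form. Since $d\ge5$, we have $1/n=o(\varepsilon\omega)$.

### Step 1. A linear expansion

For tight, possibly random, $(s,t)$, we claim that
$$\sqrt n\big(D_n(s,t)/e_n-1\big)=Y_n^0+\beta_n(s,t)+o_P(1).\tag{23}$$
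Using $S$ in (4) gives the upper bound.

For the lower bound, let $\pi$ minimise (4). Its excess $\Delta=c(\pi)-D_n$ is nonnegative and $O_P(\varepsilon\omega)$. Moreover,
$$\int|y-Sx|^2d\pi=\Delta-2\int(y-Sx)\cdot(Sx-x)\,d\pi.$$
Let $E=\{x:|x|\le M,\ |Sx-x|\le M\sqrt\omega\}$. By Lemma 6(b), the part of the last integral over $E$ is $o_P(\omega)$. The rest is at most $O_P(\sqrt\omega)\,(\int_{E^c}|Sx-x|^2dP)^{1/2}$. By (22) and Hölder's inequality,
$$\mathbb E\int_{E^c}|Sx-x|^2dP\le C\omega\big(P(|x|>M)+M^{-2}\big)^{1-1/q}.$$
Letting $M\to\infty$ gives $\int|y-Sx|^2d\pi=o_P(\omega)$. By (5),
$$\int\Psi_{s,t}\,d\pi=\int\Psi_{s,t}(x,Sx)\,dP+o_P(\omega).$$
Since $\Delta\ge0$, this proves (23).

### Step 2. The drift is deterministic and nonzero

From any subsequence, extract one along which
$$(Y_n^0,\beta_n,\hat h_n,Z_n)\rightsquigarrow(Y^0,\beta,\hat h,Z).$$
Apply Theorem 2 to $P_{\theta_0+\varepsilon h}$. By (3), (23) and lower semicontinuity of the variance,
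$$\operatorname{Var}\big(Y^0+\beta(h,h)\big)\le C,$$
with $C$ independent of $h$. Thus $\operatorname{Var}\beta(h,h)$ is bounded in $h$, and by linearity it vanishes. So $\beta(h,h)=b\cdot h$ for a deterministic $b\in\mathbb R^k$.

In the scale direction, $\Psi_{h_0,h_0}(x,y)=|y-x|^2$. Hence $b\cdot h_0=2$, and $b\ne0$.

Set $Y=Y^0+\beta(0,\hat h)$. By (3), (23) and Lemma 5(a), whenever $h_n\to h$,
$$(Y_n,\hat h_n,Z_n)\rightsquigarrow(Y+b\cdot h,\ \hat h+h,\ Z+Jh)\quad\text{under }P_{\theta_0+\varepsilon h_n}.\tag{24}$$
The limit law of $Y_n-b^\top J^{-1}Z_n$ therefore does not depend on $h$. Lemma 5(b) gives
$$Y=R+\tau\xi,\qquad\tau\xi=b^\top J^{-1}Z,\qquad\tau^2=b^\top J^{-1}b>0,$$
where $\xi$ is standard normal and independent of $R$. The distribution function $H$ of $Y$ is thus continuous and strictly increasing.

### Step 3. Miscalibration

By (24), the distribution function of $Y_n$ under $P_{\theta_0+\varepsilon h}$ converges to $H(y-b\cdot h)$, uniformly in $y$ and in bounded $h$. The supremum in (2) therefore converges in law to
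$$\sup_y|H(y-b\cdot\hat h)-H(y)|.$$
The normal variable $b\cdot\hat h$ is nondegenerate, since its covariance with $\tau\xi$ is $\tau^2$. So this supremum is almost surely positive, which proves (a).

If the estimator is efficient, then $b\cdot\hat h=\tau\xi$, and
$$p_n\rightsquigarrow1-H(R).$$
This limit is uniform only if $R$ and $R+\tau\xi$ have the same law. Their characteristic functions near zero show that they do not.

Next let $\bar H(y)=\mathbb P(R\ge y)$. Suppose that for all $y\ge y_0$,
$$\bar H(y)\ge1-H(y)=\mathbb E\,\bar H(y+\tau\xi).$$
Start a random walk with $N(0,\tau^2)$ steps at $y>y_0$, and stop it when it first falls below $y_0$, which happens almost surely. Along this walk $\bar H$ is a bounded supermartingale. Hence $\bar H(y)\ge\bar H(y_0)>0$ for all $y>y_0$, which is impossible.

So $\bar H(y)<1-H(y)$ for arbitrarily large $y$. For $\alpha=1-H(y)$, the portmanteau theorem gives $\limsup\mathbb P(p_n\le\alpha)\le\bar H(y)<\alpha$ along the subsequence.

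Finally, integrating $H(Y_n-b\cdot h)$ over $h\sim N(\hat h_n,J^{-1})$ shows that $\mathrm{ppp}_n\rightsquigarrow1-\tilde H(R)$, where $\tilde H$ is the distribution function of $R+\sqrt2\,\tau\xi$. The same arguments apply with $\sqrt2\,\tau$ in place of $\tau$. ∎

## 6. Proof of Theorem 4

The maximum likelihood estimator is the positive root of
$$d\theta^2+(\mu\cdot\bar X)\theta-P_n|x|^2=0.$$
It is scale equivariant and efficient. So we may take $\theta_0=1$, where $J=2d+|\mu|^2$. Equivariance also gives
$$p_n=1-G_n(T_n/\hat\theta_n^2\mid1).\tag{25}$$

Let $s_n^2=(nd)^{-1}\sum_i|X_i-\bar X|^2$. Let $A_n$ be the squared Wasserstein distance between the empirical law of $(X_i-\bar X)/s_n$ and $N(0,I)$. Its law does not depend on $\mu$. By Basu's theorem it is independent of $(\bar X,s_n)$, and hence of $(s_n,\hat\theta_n)$. Expanding the quadratic cost gives the exact identity
$$W^2\big(P_n,N(m,\sigma^2I)\big)=|\bar X-m|^2+d(s_n-\sigma)^2+s_n\sigma A_n.$$
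Thus $D_n=s_nA_n+O_P(1/n)$ and $T_n=s_n\hat\theta_nA_n+O_P(1/n)$.

By Theorem 2, $\sqrt n(A_n/e_n-1)$ is tight. Fix a subsequence along which it converges in law to some $R$. Neither the subsequence nor the law of $R$ depends on $\mu$. For $t>0$, let $H_t$ be the distribution function of $R+\sqrt{t/(2d)}\,\xi$, with $\xi$ an independent standard normal variable. Let $z(t)=H_t^{-1}(1-\alpha)$.

Take $\mu\ne0$ and put $\lambda=2d/J\in(0,1)$. The vector $\sqrt n(s_n-1,\hat\theta_n-1)$ is asymptotically centred normal with covariance
$$\frac1{2d}\begin{pmatrix}1&\lambda\\ \lambda&\lambda\end{pmatrix}.$$
Along the subsequence, therefore,
$$\sqrt n\Big(\frac{T_n}{e_n}-1\Big)\rightsquigarrow H_{1+3\lambda},\qquad\sqrt n\Big(\frac{T_n}{\hat\theta_n^2e_n}-1\Big)\rightsquigarrow H_{1-\lambda}.$$
By (25), the size tends to $1-H_{1-\lambda}(z(1+3\lambda))$. This equals $\alpha$ exactly when
$$\zeta(\lambda):=z(1+3\lambda)-z(1-\lambda)=0.$$

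As a Gaussian convolution of a bounded function, $H_t(y)$ is jointly real analytic for $t>0$. Also $\partial_yH_t>0$, so $z$ is real analytic on $(0,\infty)$. It is not constant: as $t\to\infty$, $z(t)/\sqrt t$ has a nonzero limit, because $\alpha\ne1/2$. Hence $z^{(j)}(1)\ne0$ for some $j\ge1$, and
$$\zeta^{(j)}(0)=\big(3^j-(-1)^j\big)z^{(j)}(1)\ne0.$$
The zeros of the analytic function $\zeta$ in $(-1/3,1)$ are therefore isolated. There are at most countably many, and there are none in some interval $(0,\lambda_0)$. Since $\lambda=2d/(2d+|\mu|^2)$, the theorem follows. ∎
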